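\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Complexity of density approximations]
{On the complexity of density approximations of solutions of SDEs in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{60H35, 65Y20, 35Q84, 41A46}
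\keywords{Stochastic Differential Equations, Fokker-Planck-Kolmogorov Equation,
Path Integration, Probability Density, Curse of Dimensionality}

\begin{abstract}
We ask how much information any numerical method needs in order to compute, with $L^1$-error $\eps$, the density of a stochastic differential equation in $\R^d$ whose Lipschitz constants do not depend on $d$. For additive noise and $d^{-1/2}\le\eps\le\eps_0$ we find the exact order of the exponent. Deterministic methods need $(\Theta(\sqrt d/\eps))^d$ values of the drift. Randomised methods need $\exp(\Theta(\eps^{-1}\sqrt d\,\log(1+\eps\sqrt d)))$ values, and a randomised version of the numerical path integration method attains this bound. The number of samples needed to estimate the density, and the number of bits needed to store it, obey the same law. For state dependent noise, every randomised method needs $(c/\eps)^d$ values of the coefficients. If the coefficients may be polynomially large in $d$, exponentially many values are needed even to evaluate the density at one typical point.
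\end{abstract}
\maketitle

\section{Introduction}

In many applications of the stochastic differential equation (SDE)
\[
dY_t=b(Y_t)\,dt+\sigma(Y_t)\,dB_t,\qquad Y_t\in\R^d,
\]
the object of interest is the probability density function (PDF) of $Y_T$, which solves the Fokker-Planck-Kolmogorov (FPK) equation. The numerical path integration method \cite{NJ,BM} computes it by iterating the transition kernel of the Euler-Maruyama scheme. Chen, Jakobsen and Naess \cite{CJN} proved that these iterates converge in $L^1$ for uniformly elliptic equations whose $C^4$ coefficients have bounded first derivatives. For bounded coefficients, rates go back to \cite{BT}.

These results concern a fixed dimension. As noted in \cite{CJN}, density methods lose to path simulation when $d$ is large, and this is their main practical limitation. Tensor formats \cite{CO,TY}, neural networks \cite{BV} and adaptive histograms \cite{JMP} have been proposed to remove it. For the backward Kolmogorov equation with Lipschitz coefficients, Monte Carlo methods and neural networks do have a cost that is polynomial in $d$ and in the inverse accuracy \cite{JSW}. We know of no result that says what can be achieved for the forward equation in $L^1$.

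The aim of this paper is to answer this question. For a fixed small $L^1$-error and dimension-free Lipschitz constants, the number of coefficient values required by the best possible method is as follows.
\medskip
\begin{center}
\begin{tabular}{ll}
\hline
additive noise, deterministic methods & $\exp(\Theta(d\log d))$\\
additive noise, randomised methods & $\exp(\Theta(\sqrt d\log d))$\\
state dependent noise, randomised methods & at least $\exp(cd)$\\
\hline
\end{tabular}
\end{center}
\medskip
Thus a grid is essentially optimal among deterministic methods. Randomisation breaks the curse of dimensionality for additive noise but not for state dependent noise, and in neither case is the cost polynomial.

The main difficulty in the upper bound is that the drift is only Lipschitz and need not be a gradient, so that the PDF has no convexity and little smoothness. Learning the drift well enough to apply Girsanov's theorem would take exponentially many values. We show instead that the PDF depends very weakly on the part of the drift that oscillates quickly \emph{relative to the current density}. Two dimension-free estimates are behind this. The first bounds the number of slowly varying functions for the law of an Euler-Maruyama chain, uniformly in the number of steps. The second splits the gradient of the backward semigroup into a smooth part and a harmless remainder. For the lower bounds we perturb the Ornstein-Uhlenbeck process by a Gaussian field, and then modify the coefficients so that one exact evaluation reveals only polynomially many bits.

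The closest earlier result is due to Baliga \cite{Bal}. It concerns the estimation, from independent samples, of a density $p$ such that $\nabla^2\log p$ is bounded and all Gaussian tilts of $p$ have bounded covariance. The sample complexity found there has the same exponent as in our Theorem \ref{thm ran}. Its lower bound also uses a rapidly oscillating Gaussian field, restricted to typical points and then extended, and our lower bounds for samples and bits with additive noise are close relatives of it. The upper bound of \cite{Bal} does not apply to the FPK equation, since with a Lipschitz drift the PDF need not even be $C^2$. Evaluations of coefficients and state dependent noise are not considered there.

A gap between exponents $d$ and $\sqrt d$ is also known for monotone functions \cite{BsT,HNW,Kun}. Petras and Ritter \cite{PR} relate the complexity of parabolic problems with variable drift to that of integration and approximation. Our counting argument builds on Milman's comparison of spectra under Lipschitz maps \cite{Mil}, and our sampling density is the one used in \cite{WW,CM}. The last section adapts the classical argument that a random function is hard to invert \cite{IR}.

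We emphasise that we count information and not arithmetic operations. This makes the lower bounds stronger, but the method that matches them is not claimed to be cheap to run.

\subsection*{Layout and Notation}
Section \ref{sec main} contains the assumptions, the results and the randomised path integration method. In Section \ref{sec pf} we derive the three complexity theorems from an analysis of this method and from a construction of hard equations. These are given in Sections \ref{sec upper} and \ref{sec lower}. Section \ref{sec point} treats pointwise evaluation, and Appendix \ref{app} contains a regularisation argument.

We write $|\cdot|$ for the Euclidean norm of a vector and the Hilbert-Schmidt norm of a matrix or tensor, and $\norm{\cdot}_\op$ for the norm of a linear or multilinear map. Further, $\norm{\cdot}_1$ is the norm of $L^1(\R^d)$, and $\norm{f}_{2,q}^2=\int|f|^2q$ for a PDF $q$. The standard Gaussian PDF and measure are both denoted by $\gamma$. A function is \emph{regular} if it is smooth and all its derivatives of positive order are bounded. The positive constants $c,C$ may change from line to line. They depend only on the numbers $L$ and $T$ below, and never on $d$.

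\section{Main Results}\label{sec main}

Fix $L\ge1$ and $T>0$, and consider
\begin{equation}\label{sde}
dY_t=b(Y_t)\,dt+\sigma(Y_t)\,dB_t,\qquad Y_0=Z,
\end{equation}
where $B$ is a $d$-dimensional Brownian motion and $Z$ is independent of $B$ with PDF $\gamma$. With $a=\sigma\sigma^T$, the generator is $A^*f=b\cdot\nabla f+\frac12a:\nabla^2f$. We use the following assumptions, for all $x,y\in\R^d$.
\medskip
\begin{itemize}
\item[\bf(C1)] $|b(x)-b(y)|\le L|x-y|$ and $|b(0)|\le L\sqrt d$.
\smallskip
\item[\bf(C2)] $\sigma(x)$ is symmetric, $\frac12I\le\sigma(x)\le\frac32I$, and $|\sigma(x)-\sigma(y)|\le L|x-y|$.
\end{itemize}
\medskip
Let $\B$ be the set of drifts satisfying (C1). The PDF of $Y_T$ is denoted by $u^{b,\sigma}$, and by $u^b$ when $\sigma=I$.

An \emph{algorithm with $n$ evaluations} chooses at most $n$ points one after another, receives the exact values of the coefficients there, and returns a function $\hat u\in L^1(\R^d)$. Each point may depend on the earlier answers. A \emph{randomised} algorithm may also use a random seed, in a measurable way.

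\begin{defn}\label{def n}
Let $\sigma=I$. We denote by $n^{\rm det}$, $n^{\rm ran}$, $n^{\rm sam}$ and $n^{\rm bit}$ the least $n$ for which, respectively,
\begin{enumerate}
\item[$(i)$] a deterministic algorithm with $n$ evaluations has $\norm{\hat u-u^b}_1\le\eps$ for all $b\in\B$;
\item[$(ii)$] a randomised algorithm with $n$ evaluations has $\E\norm{\hat u-u^b}_1\le\eps$ for all $b\in\B$;
\item[$(iii)$] an estimator based on $n$ independent copies of $Y_T$, and on no other information about $b$, has $\E\norm{\hat u-u^b}_1\le\eps$ for all $b\in\B$;
\item[$(iv)$] the set $\{u^b:b\in\B\}$ is covered by $2^n$ balls of radius $\eps$ in $L^1$.
\end{enumerate}
The numbers $n^{\rm ran}_*$ and $n^{\rm bit}_*$ are defined in the same way for the class of all pairs $(b,\sigma)$ satisfying (C1) and (C2).
\end{defn}

In the next three theorems, $\eps_0>0$ depends only on $L$ and $T$, and
\begin{equation}\label{range}
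d^{-1/2}\le\eps\le\eps_0 .
\end{equation}
Note that this forces $d\ge\eps_0^{-2}$. Our first main result is the following.

\begin{thm}[Additive noise]\label{thm ran}
Assume \eqref{range} and let
\[
\Lambda:=\frac{\sqrt d}{\eps}\,\log\big(1+\eps\sqrt d\big).
\]
Then each of $n^{\rm ran}$, $n^{\rm sam}$ and $n^{\rm bit}$ lies between $e^{c\Lambda}$ and $e^{C\Lambda}$.
\end{thm}

The second result shows that randomisation is essential.

\begin{thm}[Deterministic methods]\label{thm det}
Assume \eqref{range}. Then
\[
\big(c\sqrt d/\eps\big)^d\le n^{\rm det}\le\big(C\sqrt d/\eps\big)^d .
\]
\end{thm}

The third shows that additive noise is essential too.

\begin{thm}[State dependent noise]\label{thm mult}
Assume \eqref{range}. Then $n^{\rm ran}_*$ and $n^{\rm bit}_*$ are at least $(c/\eps)^d$, where $c\ge2\eps_0$.
\end{thm}

\begin{rem}
$(a)$\ For fixed $\eps$, Theorem \ref{thm ran} gives $d^{\Theta(\sqrt d)}$. At the lower end of \eqref{range} it gives $e^{\Theta(d)}$.
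\smallskip

\noindent$(b)$\ The bounds on the number of bits apply to every way of storing a PDF, including sparse grids, tensor trains and neural networks with parameters of finite precision.
\smallskip

\noindent$(c)$\ The hard equations in Theorems \ref{thm ran} and \ref{thm mult} are smooth perturbations of the stationary Ornstein-Uhlenbeck process. In Theorem \ref{thm mult} they satisfy $|\sigma-I|\le C\eps$. The proofs also cover algorithms that evaluate derivatives of any order. We do not prove an upper bound matching Theorem \ref{thm mult}.
\end{rem}

We now describe the method behind the upper bound. For $\beta\in\B$ and $\tau>0$, the path integration operator is
\[
(\bar P^\beta_\tau q)(y)=\int_{\R^d}\frac1{(2\pi\tau)^{d/2}}\exp\Big\{-\frac{|y-x-\tau\beta(x)|^2}{2\tau}\Big\}\,q(x)\,dx .
\]
Call a PDF \emph{admissible} if it equals $\bar P_\tau^{\beta_{n-1}}\cdots\bar P_\tau^{\beta_0}\gamma$ for some $n\ge0$ with $n\tau\le T$ and some $\beta_j\in\B$.

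\begin{prop}[Approximation spaces]\label{prop space}
Let $k\ge1$ and let $q$ be admissible. There is a subspace $S(q)\subset L^2(q)$ containing the constants, with
\[
\dim S(q)\le D_k:=(d+1)\exp\big(Ck\log(2+d/k)\big),
\]
whose orthogonal projection $\Pi$ satisfies
\begin{equation}\label{approx}
\norm{f-\Pi f}_{2,q}\le k^{-1/2}\norm{\nabla f}_{2,q},\qquad
\norm{f-\Pi f}_{2,q}\le k^{-1}\norm{\nabla^2f}_{2,q}.
\end{equation}
The first bound holds if $f$ is Lipschitz, and the second if $f$ and $\nabla f$ are Lipschitz.
\end{prop}

We let $\Pi$ act on vector fields componentwise. For each admissible $q$, fix such a space, an orthonormal basis of it, and a smallest set $\mathcal N(q)\subset\B$ such that $\Pi\mathcal N(q)$ is a $1/d$-net of $\Pi\B$ in $\norm{\cdot}_{2,q}$. Put $N=d^9$, $\tau=T/N$ and $\bar u_0=\gamma$. The \emph{randomised path integration method} performs the following steps for $i=0,\dots,N-1$.
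\begin{enumerate}
\item[$(i)$] Let $\varphi_1,\dots,\varphi_D$ be the basis of $S(\bar u_i)$ and $\kappa=D^{-1}\sum_j\varphi_j^2$. Draw $m=d^3D$ independent points $x_l$ from the PDF $\kappa\bar u_i$, and set
\[
\hat b_i=\sum_{j=1}^D\Big(\frac1m\sum_{l=1}^m\frac{b(x_l)\varphi_j(x_l)}{\kappa(x_l)}\Big)\varphi_j .
\]
\item[$(ii)$] Choose $\beta_i\in\mathcal N(\bar u_i)$ minimising $\|\Pi\beta_i-\hat b_i\|_{2,\bar u_i}$.
\smallskip
\item[$(iii)$] Set $\bar u_{i+1}=\bar P^{\beta_i}_\tau\bar u_i$.
\end{enumerate}

\begin{prop}[$L^1$-convergence]\label{prop conv}
Let $d\ge2$ and $k\ge1$. For every $b\in\B$,
\[
\E\norm{\bar u_N-u^b}_1\le C\Big(\frac{\sqrt d}k+\frac1d\Big).
\]
The method uses at most $d^{12}D_k$ evaluations, and $\bar u_N$ belongs to a set of at most $\exp(Cd^{11}D_k)$ PDFs that does not depend on $b$.
\end{prop}

Finally, some Monte Carlo methods never form the whole PDF. A \emph{pointwise algorithm} first receives a point $x$, then evaluates the drift at randomly and adaptively chosen points that may depend on $x$, and returns a number $\hat u(x)$. The lower bounds above do not apply to such methods. Our last result shows that they too suffer from the curse of dimensionality once the size of the coefficients may grow polynomially, as it may in the positive results for the backward equation \cite{JSW}.

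\begin{thm}[Pointwise evaluation]\label{thm point}
Let $\eta>0$ and $d\ge d_0(\eta,T)$. There is a constant diagonal matrix $\sigma$ with $I\le\sigma\le d^{12}I$ for which the following holds. For every pointwise algorithm with at most $e^{d/25}$ evaluations per point, there is a smooth $1$-Lipschitz drift with $|b|\le d^{18}$ such that
\[
\E\int_{\R^d}|\hat u(x)-u^{b,\sigma}(x)|\,dx\ge1-\eta .
\]
\end{thm}

The output $\hat u=0$ has error $1$, so these algorithms achieve essentially nothing. We do not know the complexity of pointwise evaluation for $b\in\B$ and $\sigma=I$.

\section{Proofs of Theorems \ref{thm ran}, \ref{thm det}, and \ref{thm mult}}\label{sec pf}

We begin with estimates for the backward semigroup $Q_s=e^{sA^*}$. For regular coefficients it preserves the space $C_b^\infty$ of bounded regular functions. For $f$ with values in $\R^r$ we write $\norm f_\infty=\sup|f|$.

\begin{lem}\label{lem Q}
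Let $b$ and $\sigma$ be regular, let $b$ be $L$-Lipschitz, and assume (C2). Let $0<s\le T$ and $f\in C_b^\infty(\R^d;\R^r)$, with $r$ arbitrary.
\begin{enumerate}
\item[$(a)$] $|\nabla Q_sf|\le Cs^{-1/2}\norm f_\infty$.
\item[$(b)$] If $\sigma=I$, then $|\nabla^2Q_sf|\le Cs^{-1}\norm f_\infty$.
\item[$(c)$] If $\sigma=I$ and $\norm f_\infty\le1$, then $\nabla Q_sf=\Phi_s+\Psi_s$ with $\Phi_s,\Psi_s\in C_b^\infty$ and
\[
|\Phi_s|\le Cs^{-1/2},\qquad|\nabla^2\Phi_s|\le Cs^{-3/2},\qquad|\nabla\Psi_s|\le C.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Part $(a)$ is the reverse local Poincar\'e inequality, cf.\ \cite{BGL}. By It\^o's formula, the derivative $J_t$ of the stochastic flow satisfies $\E|J_tv|^2\le e^{(2L+L^2)t}|v|^2$. Hence $|\nabla Q_tg|^2\le CQ_t|\nabla g|^2$ for scalar $g$ and $t\le T$, and
\[
Q_s(g^2)-(Q_sg)^2=\int_0^sQ_t\big(|\sigma\nabla Q_{s-t}g|^2\big)\,dt\ge cs\,|\nabla Q_sg|^2 .
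\]
Summing over the components of $f$ gives $(a)$.

If $\sigma=I$, then $v_s=\nabla Q_sf$ solves $\partial_sv=A^*v+(Db)^Tv$. Therefore
\[
v_s=Q_{s/2}v_{s/2}+\int_0^{s/2}Q_t\big((Db)^Tv_{s-t}\big)\,dt=:\Phi_s+\Psi_s .
\]
Since $|(Db)^Tv|\le L|v|$, two applications of $(a)$ give
\[
|\nabla\Phi_s|\le Cs^{-1}\norm f_\infty,\qquad
|\nabla\Psi_s|\le C\norm f_\infty\int_0^{s/2}t^{-1/2}s^{-1/2}dt\le C\norm f_\infty .
\]
This proves $(b)$. Applying $(b)$ to the function $v_{s/2}$ completes the proof of $(c)$.
\end{proof}

Let $\sigma=I$ and $X_t=Z+\int_0^tv_r\,dr+B_t$, where $v$ is adapted and $\sup_t\E|v_t|^2<\infty$. If $b$ is regular, $h\in C_c^\infty$ and $w_s=Q_sh$, then It\^o's formula gives
\begin{equation}\label{duhamel}
\E h(X_T)-\E h(Y_T)=\int_0^T\E\big[(v_t-b(X_t))\cdot\nabla w_{T-t}(X_t)\big]dt .
\end{equation}
By Lemma \ref{lem Q}$(a)$, if $X_T$ has the PDF $p$, then
\begin{equation}\label{stab}
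\norm{p-u^b}_1\le C\sup_{t\le T}\E|v_t-b(X_t)| .
\end{equation}
This extends to every $b\in\B$. Indeed, the mollifications of $b$ are regular and $L$-Lipschitz and converge uniformly to $b$, so the corresponding solutions converge too.

The interpolated Euler-Maruyama chain with drifts $\beta_i\in\B$ is the case $v_t=\beta_i(X_{t_i})$ for $t_i\le t<t_{i+1}$, where $t_i=i\tau$. The PDFs of the $X_{t_i}$ are exactly the admissible ones. By Gronwall's inequality,
\begin{equation}\label{moments}
\E|X_t|^2\le Cd,\qquad\E|X_t-X_{t_i}|^2\le C\tau d\qquad\text{for }t_i\le t\le t_{i+1}.
\end{equation}

The lower bounds in Theorems \ref{thm ran} and \ref{thm mult} rest on the next result, which is proved in Section \ref{sec lower}.

\begin{prop}\label{prop hard}
Assume \eqref{range}. There are finite families $\F_1$ and $\F_2$ of regular pairs $(b,\sigma)$ satisfying (C1) and (C2), with $\sigma=I$ in $\F_1$, such that:
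\begin{enumerate}
\item[$(i)$] distinct members of one family have PDFs at $L^1$-distance at least $5\eps$;
\item[$(ii)$] at each point, the members of one family have at most $\exp(d^5)$ different germs, and hence at most this many different values;
\item[$(iii)$] $\log\#\F_1\ge e^{c\Lambda}$ and $\log\#\F_2\ge(c/\eps)^d$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorems \ref{thm ran} and \ref{thm mult}]
\emph{Upper bounds.} Take $k=C'\sqrt d/\eps$ in Proposition \ref{prop conv}, with $C'$ large. Since $1/d\le\eps_0\eps$, the expected error is at most $\eps/6$ when $\eps_0$ is small. Moreover $\log D_k\le C\Lambda$, and powers of $d$ are negligible because $\Lambda\ge\sqrt d\log2$. This bounds $n^{\rm ran}$.

For every $b$, some possible output is within $\eps/6$ of $u^b$. So the outputs form an $\eps/6$-net of $M$ PDFs with $\log M\le e^{C\Lambda}$, which bounds $n^{\rm bit}$. The minimum distance estimator among $M\ge2$ given PDFs, based on $n$ samples, has expected $L^1$-error at most three times the error of the best candidate plus $C\sqrt{\log M/n}$, see \cite[Chapters 6--7]{DL}. This bounds $n^{\rm sam}$.

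\emph{Lower bounds.} Let $\F$ be $\F_1$ or $\F_2$. The bounds on the number of bits follow at once from $(i)$ and $(iii)$. Suppose next that an algorithm with $n$ evaluations satisfies
\begin{equation}\label{success}
\PP\big(\norm{\hat u-u^{b,\sigma}}_1\le2\eps\big)\ge\tfrac14\qquad\text{for all }(b,\sigma)\in\F .
\end{equation}
Then some fixed seed gives error at most $2\eps$ for a quarter of the members of $\F$. With this seed, the algorithm has at most $\exp(nd^5)$ different outputs on $\F$, by $(ii)$. Each output is within $2\eps$ of at most one of the PDFs, by $(i)$. Hence
\begin{equation}\label{count}
nd^5\ge\log(\#\F/4).
\end{equation}
By Markov's inequality, expected error at most $\eps$ implies \eqref{success}, even with $\frac12$ in place of $\frac14$. Thus $(iii)$ gives the bounds on $n^{\rm ran}$ and $n_*^{\rm ran}$, after decreasing $c$ and $\eps_0$.

Finally, take an estimator based on $n$ samples with expected error at most $\eps$. By \eqref{stab} and \eqref{moments}, the Euler-Maruyama scheme with $Cn^2d$ steps produces a sample whose PDF is within $1/(4n)$ of $u^b$. Running the estimator on $n$ such samples changes the probability of any event by at most $\frac18$. We obtain an algorithm with $Cn^3d$ evaluations that satisfies \eqref{success} on $\F_1$, and \eqref{count} gives the bound on $n^{\rm sam}$.
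\end{proof}

\begin{proof}[Proof of Theorem \ref{thm det}]
We have $\sup_t|Y_t|\le C(\sqrt d+\sup_t|Z+B_t|)$. By Gaussian concentration there is $R=C\sqrt d$ such that
\[
\E\big[|Y_t|\mathbf 1_{|Y_t|>R}\big]\le C\sqrt d\,e^{-d/2}\qquad\text{for }t\le T.
\]
Evaluate $b$ on a $\delta$-net of the ball $\{|x|\le R\}$ that contains $0$ and has at most $(1+2R/\delta)^d$ points. By Kirszbraun's theorem we can choose $b'\in\B$ with the observed values. Then $|b-b'|\le2L\delta$ on the ball and $|b-b'|\le2L|x|$ everywhere. For $\delta=c\eps$, estimate \eqref{stab} gives $\|u^{b'}-u^b\|_1\le\eps$.

For the lower bound, let $x_1,\dots,x_n$ be the points that the algorithm uses for the zero drift. For $0<r\le1$ put
\[
\phi(x)=\min\big(r,\dist(x,\{x_1,\dots,x_n\})\big),\qquad b=\phi\,e_1\in\B .
\]
The algorithm gives the same output for $b$ and for $0$. With drift $b$ we have $|Y_t-Z-B_t|\le rT$. So $\phi(Y_t)=r$ unless $Z+B_t$ is within $r(1+T)$ of some $x_l$. The PDF of $Z+B_t$ is at most $(2\pi)^{-d/2}$, and the unit ball has volume at most $(2\pi e/d)^{d/2}$. Hence $\PP(\phi(Y_t)<r)\le\frac14$ if
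\[
n\le\frac14\Big(\frac{\sqrt d}{2(1+T)r}\Big)^d .
\]
Let $W$ be the first coordinate of $Z+B_T$. The first coordinate of $Y_T$ is $W+V$, where $V=\int_0^T\phi(Y_t)dt\in[0,rT]$. The event $\{|W|\le2\sqrt{1+T}\}$ has probability at least $\frac34$, so the integral of $V$ over it is at least $rT/2$. Therefore
\[
\norm{u^b-u^0}_1\ge\E[\tanh(W+V)-\tanh W]\ge cr .
\]
For $r=C\eps$ this exceeds $2\eps$, and the algorithm fails for one of the two drifts.
\end{proof}

\section{Proofs of Propositions \ref{prop space} and \ref{prop conv}}\label{sec upper}

The first proof expands a function of the chain in Hermite polynomials of the noise. The key point is that the chain is insensitive to high time frequencies of the noise. For this reason the number of steps does not enter the count.

\begin{proof}[Proof of Proposition \ref{prop space}]
\emph{Step 1: A weighted gradient bound.} Let $q$ be the PDF of $X_{t_n}$, where
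\[
X_0=Z,\qquad X_{t_j}=X_{t_{j-1}}+\tau\beta_{j-1}(X_{t_{j-1}})+\sqrt\tau\,\xi_j,
\]
and $Z,\xi_1,\dots,\xi_n$ are independent standard Gaussian vectors. For Lipschitz $f$, the variable $F=f(X_{t_n})$ is a Lipschitz function of these vectors. Every $X_{t_j}$ has a PDF, so the chain rule applies almost surely. It gives $\nabla_ZF=p_0$ and $\nabla_{\xi_j}F=\sqrt\tau\,p_j$, where
\[
p_n=\nabla f(X_{t_n}),\qquad p_j=\big(I+\tau D\beta_j(X_{t_j})\big)^Tp_{j+1}.
\]
Thus $|p_j|\le C|p_n|$ and $|p_{j+1}-p_j|\le C\tau|p_n|$.

The quadratic form $\sum_{j=1}^{n-1}(z_{j+1}-z_j)^2$ on $\R^n$ has an orthonormal eigenbasis $e_0,\dots,e_{n-1}$ with eigenvalues $\mu_l=4\sin^2(\pi l/2n)\ge4l^2/n^2$. Put $\zeta_1=Z$ and $\zeta_{l+2}=\sum_je_l(j)\xi_j$. These are again independent standard Gaussian vectors, and
\begin{align*}
\sum_l|\nabla_{\zeta_{l+2}}F|^2&=\tau\sum_{j=1}^n|p_j|^2\le C|p_n|^2,\\
\sum_l\mu_l|\nabla_{\zeta_{l+2}}F|^2&=\tau\sum_{j=1}^{n-1}|p_{j+1}-p_j|^2\le Cn\tau^3|p_n|^2 .
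\end{align*}
Since $n\tau\le T$ and $l+2\le2(1+l^2)$, there is $C_0=C_0(L,T)$ such that
\begin{equation}\label{weighted}
\sum_{l=1}^{n+1}l\,\E|\nabla_{\zeta_l}F|^2\le C_0\norm{\nabla f}_{2,q}^2 .
\end{equation}

\emph{Step 2: Counting.} Index the orthonormal Hermite polynomials in $(\zeta_l)$ by $\nu=(\nu_l)$ with $\nu_l\in\mathbb N_0^d$. Give $\nu$ the weight $w(\nu)=\sum_ll|\nu_l|_1$, where $|\cdot|_1$ is the sum of the entries. The left side of \eqref{weighted} equals $\sum_\nu w(\nu)\hat F(\nu)^2$. Let $\mathcal H$ be the span of the polynomials of weight at most $C_0k$. Then the mean square distance from $F$ to $\mathcal H$ is at most $k^{-1}\norm{\nabla f}_{2,q}^2$. For $0<r\le\frac12$,
\[
\dim\mathcal H\le r^{-C_0k}\sum_\nu r^{w(\nu)}\le r^{-C_0k}\prod_{l\ge1}(1-r^l)^{-d}\le r^{-C_0k}e^{4dr}.
\]
The choice $r=k/(2k+2d)$ gives $\log\dim\mathcal H\le Ck\log(2+d/k)$.

Let $S_0\subset L^2(q)$ consist of the functions $x\mapsto\E[H\,|\,X_{t_n}=x]$ with $H\in\mathcal H$, and let $\Pi_0$ be the projection onto $S_0$. This space contains the constants. Conditional expectation is a contraction that fixes $F$, so
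\begin{equation}\label{first}
\norm{f-\Pi_0f}_{2,q}\le k^{-1/2}\norm{\nabla f}_{2,q}.
\end{equation}

\emph{Step 3: The second order bound.} By \eqref{first}, the formula $R(\nabla f)=f-\Pi_0f$ defines a linear map of norm at most $k^{-1/2}$ on a subspace of $L^2(q;\R^d)$. Extend it to the whole space with the same norm, and put $S(q)=S_0+R(S_0^d)$. Then $\dim S(q)\le(d+1)\dim\mathcal H$, and the first bound in \eqref{approx} follows from \eqref{first}. Moreover,
\[
f-\Pi_0f-R(\Pi_0\nabla f)=R(\nabla f-\Pi_0\nabla f).
\]
Applying \eqref{first} to each $\partial_jf$, we see that the right side has norm at most $k^{-1}\norm{\nabla^2f}_{2,q}$.
\end{proof}

The next lemma says that only the projection of the drift matters.

\begin{lem}\label{lem stab}
Let $N=d^9$, $\tau=T/N$ and $b,\beta_0,\dots,\beta_{N-1}\in\B$. Let $q_0=\gamma$ and $q_{i+1}=\bar P_\tau^{\beta_i}q_i$, and let $\Pi_i$ be the projection onto $S(q_i)$. Then
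\[
\norm{q_N-u^b}_1\le C\Big(\frac{\sqrt d}k+\frac1d\Big)+C\sum_{i=0}^{N-1}\norm{\Pi_i(\beta_i-b)}_{2,q_i}\int_{t_i}^{t_{i+1}}\frac{dt}{\sqrt{T-t}} .
\]
\end{lem}

\begin{proof}
By mollification we may assume that $b$ is regular. We use \eqref{duhamel} for the interpolated chain, with $|h|\le1$. Fix $t\in[t_i,t_{i+1})$ and put $s=T-t$ and $g=\beta_i-b$. The expression under the expectation in \eqref{duhamel} equals
\[
(g\cdot\nabla w_s)(X_{t_i})+\big(b(X_{t_i})-b(X_t)\big)\cdot\nabla w_s(X_t)+g(X_{t_i})\cdot\big(\nabla w_s(X_t)-\nabla w_s(X_{t_i})\big).
\]
By Lemma \ref{lem Q}$(a)$ and $(b)$, we have $|\nabla w_s(x)-\nabla w_s(y)|\le Cs^{-3/4}|x-y|^{1/2}$. By \eqref{moments}, $\norm g_{2,q_i}\le C\sqrt d$ and $\E|X_t-X_{t_i}|^2\le Cd^{-8}$. The last two terms therefore have expectation at most $Cd^{-4}s^{-1/2}+Cd^{-3/2}s^{-3/4}$ in absolute value. They contribute at most $C/d$ to the integral.

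For the first term, orthogonality gives
\[
\Big|\int g\cdot\nabla w_s\,q_i\Big|\le Cs^{-1/2}\norm{\Pi_ig}_{2,q_i}+\norm{g-\Pi_ig}_{2,q_i}\norm{\nabla w_s-\Pi_i\nabla w_s}_{2,q_i}.
\]
Since $|\nabla g|\le2L\sqrt d$, we have $\norm{g-\Pi_ig}_{2,q_i}\le C\sqrt{d/k}$. Write $\nabla w_s=\Phi_s+\Psi_s$ as in Lemma \ref{lem Q}$(c)$. We use the second bound in \eqref{approx} or the trivial bound for $\Phi_s$, and the first bound for $\Psi_s$. This gives
\[
\norm{\nabla w_s-\Pi_i\nabla w_s}_{2,q_i}\le C\min\big(s^{-1/2},k^{-1}s^{-3/2}\big)+Ck^{-1/2}.
\]
Splitting at $s=1/k$, we see that the integral of the right side over $(0,T)$ is at most $Ck^{-1/2}$. It remains to take the supremum over $h$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop conv}]
Condition on the steps before step $i$, and write $q=\bar u_i$. We have $\kappa\ge1/D$ almost everywhere, because $1\in S(q)$. The estimator $\hat b_i$ is unbiased for $\Pi b$, and by \eqref{moments},
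\[
\E\|\hat b_i-\Pi b\|_{2,q}^2\le\frac1m\sum_j\int\frac{|b|^2\varphi_j^2}\kappa\,q=\frac Dm\norm b_{2,q}^2\le\frac C{d^2}.
\]
The choice of $\beta_i$ gives $\norm{\Pi(\beta_i-b)}_{2,q}\le2\|\hat b_i-\Pi b\|_{2,q}+1/d$. Lemma \ref{lem stab} holds for every outcome of the method, and taking expectations proves the error bound.

Each step uses at most $d^3D_k$ evaluations. The set $\Pi\B$ lies in a ball of radius $C\sqrt d$ in a space of dimension $dD$, so $\#\mathcal N(q)\le(1+Cd^{3/2})^{dD_k}$. The output is determined by $N$ successive choices from such sets, which gives the last claim. In particular only finitely many $q$ occur, so the method is measurable.
\end{proof}

\section{Proof of Proposition \ref{prop hard}}\label{sec lower}

Let $0<\omega\le d$ be such that $k:=\omega^2d\ge32$, and let $0<\alpha\le1$. Let $G$ be the smooth centred Gaussian field on $\R^d$ with covariance $\exp(-\omega^2|x-y|^2/2)$. Its spectral measure is $N(0,\omega^2I)$. We shall construct coefficients whose PDF at time $T$ is close to $(1+\alpha G)\gamma$, for many different realisations of $G$.

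The derivatives of $G$ are unbounded, so we first identify the points near which they have their typical size. Put
\[
K(x)=\sup_{|y-x|\le1/\omega}\Bigg[\sum_{j=1}^4\frac{\norm{\nabla^jG(y)}_\op}{\omega^j}+\sum_{j=1}^2\sup_{y'\ne y}\frac{\norm{\nabla^jG(y')-\nabla^jG(y)}_\op}{\omega^{j+1}|y'-y|}\Bigg].
\]

\begin{lem}\label{lem K}
There is an absolute constant $C_1\ge1$ such that $\PP(K(x)>C_1\sqrt d)\le e^{-d}$ for all $x$.
\end{lem}

\begin{proof}
By stationarity and scaling, take $x=0$ and $\omega=1$. For unit vectors $v_i$,
\[
\E|\partial_{v_1}\cdots\partial_{v_j}G(y)|^2=\int\prod_{i=1}^j(\xi\cdot v_i)^2\,d\gamma(\xi)\le(2j-1)!! .
\]
Each of the six terms in $K(0)$ is bounded by the supremum of a centred Gaussian process. With $\partial=\partial_{v_1}\cdots\partial_{v_j}$, these processes are of the form $\partial G(y)$ or
\[
\frac{\partial G(y+rv)-\partial G(y)}r=\int_0^1\partial_v\partial G(y+srv)\,ds,
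\]
where $|y|\le1$, $r>0$, and $v$ is a unit vector. All have bounded variance. The second process has standard deviation at most $C/r$. On $\{r\le R\}$, with $R\ge1$, each process is $CR$-Lipschitz from its at most $5d+1$ parameters into $L^2(\PP)$. Taking $R=C/\eta$, we see that the index set is covered by $(C/\eta)^{Cd}$ balls of radius $\eta\le1$ in the canonical metric. By Dudley's entropy bound the expected supremum is at most $C\sqrt d$, and the Borell-TIS inequality gives the tail estimate. See \cite[Theorems 1.3.3 and 2.1.1]{AT} for these two results.
\end{proof}

Define
\[
\Gamma=\{x:\ K(x)\le C_1\sqrt d,\ |x|\le2\sqrt d\},
\]
and let $U$ be the open $1/d$-neighbourhood of $\Gamma$. On $U$ we have $|x|\le3\sqrt d$ and $\norm{\nabla^jG}_\op\le C_1\sqrt d\,\omega^j$ for $1\le j\le4$. For $j=1,2$, the map $\nabla^jG$ is $C_1\sqrt d\,\omega^{j+1}$-Lipschitz on all of $U$ in the operator norm.

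Let $H$ be one of the two fields $G$ and $-\Delta G/k$, and put $\rho=e^{\alpha H}$. Let $O_t$ be the Ornstein-Uhlenbeck semigroup, which multiplies Hermite polynomials of degree $j$ by $e^{-jt}$. Finally, put
\[
\lambda=(1+d/k)^{-k/4}\quad\text{if }\omega\le1,\qquad\lambda=\omega^{-d}\quad\text{if }\omega>1 .
\]

\begin{lem}\label{lem pack}
There are at least $\frac12\exp(1/(16\lambda))$ realisations of $G$ whose pairwise distances in $L^1(\gamma)$ are at least $c_1$, and each of which satisfies
\begin{gather}
\norm G_{L^4(\gamma)}\le C,\qquad\norm{O_tG}_{2,\gamma}\le Ck^{-1/4}\quad\text{for }t=k^{-1/2},\label{g1}\\
\int|\rho-1-\alpha G|\,d\gamma\le C(\alpha^2+\alpha d^{-1/2}),\label{g2}\\
\int\big(1+k^{-1/2}|\nabla H|\big)\rho\,d\gamma\le C,\qquad\int_{\Gamma^c}\big(1+|x|+|\nabla H|\big)\rho\,d\gamma\le Cd^{-3}.\label{g3}
\end{gather}
Here $c_1\in(0,1]$ and $C$ are absolute constants.
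\end{lem}

\begin{proof}
We first bound the expectations of the left sides. The spectral measure gives, at every point,
\[
\E G^2=1,\qquad\E H^2\le3,\qquad\E(H-G)^2\le2/d,\qquad\E|\nabla H|^2\le15k .
\]
This takes care of the first bound in \eqref{g1}, of \eqref{g2}, and of the first bound in \eqref{g3}. For the second bound in \eqref{g3}, use also the Cauchy-Schwarz inequality, $k\le d^3$, and $\E\gamma(\Gamma^c)\le2e^{-d/2}$. By Mehler's representation of $O_t$ and Bernoulli's inequality,
\[
\E\norm{O_tG}_{2,\gamma}^2=\big(1+2(1-e^{-2t})\omega^2\big)^{-d/2}\le(1+t\omega^2)^{-d/2}\le\frac2{tk}=2k^{-1/2}.
\]
By Markov's inequality, \eqref{g1}--\eqref{g3} hold on an event $\Omega_0$ of probability at least $\frac12$, if $C$ is large.

Next we bound the probability of small balls. The covariance operator of $G$ on $L^2(\gamma)$ has the eigenvalues
\[
\lambda_\nu=(1-r)^dr^{|\nu|_1},\quad\nu\in\mathbb N_0^d,\qquad\text{where }r\in(0,1)\text{ solves }r=\omega^2(1-r)^2,
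\]
see \cite[Section 4.3.1]{RW}. They sum to one. We claim that those not exceeding $\lambda$ sum to at least $\frac12$. If $\omega>1$, this holds because $1-r\le1/\omega$. If $\omega\le1$, then $r\le k/(k+d)\le\frac12$. Under the probability weights $\lambda_\nu$, the degree $|\nu|_1$ has mean $k(1-r)\ge k/2$ and variance $k$. By Chebyshev's inequality, the indices with $|\nu|_1\ge k/4$ have total weight at least $1-16/k\ge\frac12$. For these indices $\lambda_\nu\le r^{k/4}\le\lambda$, which proves the claim.

Let $f\in L^2(\gamma)$. The Karhunen-Lo\`eve expansion and the inequality $\log(1+x)\ge x/2$ on $[0,1]$ give
\[
\E\exp\Big(-\frac{\norm{G-f}_{2,\gamma}^2}{2\lambda}\Big)\le\prod_{\lambda_\nu\le\lambda}\Big(1+\frac{\lambda_\nu}\lambda\Big)^{-1/2}\le e^{-1/(8\lambda)}.
\]
Hence $\PP(\norm{G-f}_{2,\gamma}\le\frac14)\le e^{1/(32\lambda)-1/(8\lambda)}\le e^{-1/(16\lambda)}$. So fewer than $\frac12\exp(1/(16\lambda))$ such balls cannot cover $\Omega_0$. We may therefore choose that many realisations in $\Omega_0$, one after another, at pairwise $L^2(\gamma)$-distance at least $\frac14$. They are separated in $L^1(\gamma)$ by \eqref{g1} and H\"older's inequality $\norm f_{L^2}^3\le\norm f_{L^1}\norm f_{L^4}^2$.
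\end{proof}

From now on $G$ is one of these realisations, and $\pi$ is the finite measure $\rho\gamma$. The next lemma shows that if $\pi$ is almost invariant, then the solution started from $\gamma$ relaxes to it. The reason is that $\rho-1$ oscillates rapidly.

\begin{lem}\label{lem relax}
Let $b$ and $\sigma$ be regular and satisfy (C1) and (C2). Put $a=\sigma^2$ and
\[
J=b-\tfrac12\dv a-\tfrac12a(\alpha\nabla H-x).
\]
Then
\[
\norm{u^{b,\sigma}-(1+\alpha G)\gamma}_1\le C\int|J|\,d\pi+C\alpha\big(\alpha+d^{-1/2}+k^{-1/4}\big).
\]
\end{lem}

\begin{proof}
Let $h\in C_c^\infty$ with $|h|\le1$, and put $\phi=Q_Th$. Then
\[
\int h\,u^{b,\sigma}\,dx-\int h\,d\pi=\int(\phi-h)\,d\pi+\int\phi\,(1-\rho)\,d\gamma .
\]
For $w\in C_b^\infty$, integration by parts gives $\int A^*w\,d\pi=\int J\cdot\nabla w\,d\pi$. All the terms are integrable by \eqref{g3}, since $\Gamma$ is bounded. Taking $w=Q_sh$ and using Lemma \ref{lem Q}$(a)$, we find that
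\[
\Big|\int(\phi-h)\,d\pi\Big|\le C\int_0^Ts^{-1/2}ds\int|J|\,d\pi .
\]
We also have $|\phi|\le1$ and $|\nabla\phi|\le C$. The Hermite expansion shows that $\norm{\phi-O_t\phi}_{2,\gamma}\le\sqrt t\,\norm{\nabla\phi}_{2,\gamma}$. With $t=k^{-1/2}$, \eqref{g1} then gives
\[
\Big|\int\phi\,G\,d\gamma\Big|\le\norm{\phi-O_t\phi}_{2,\gamma}\norm G_{2,\gamma}+\norm{O_tG}_{2,\gamma}\le Ck^{-1/4}.
\]
Two applications of \eqref{g2} complete the proof.
\end{proof}

One exact real number could encode the whole field. The following lemma, proved in Appendix \ref{app}, excludes this and also removes the atypical points.

\begin{lem}\label{lem reg}
Let $d$ be large, $\Gamma\subset\R^d$, and $U$ the open $1/d$-neighbourhood of $\Gamma$. Let $F:U\to\R^\ell$, with $\ell\le2d^2$, be smooth and $\frac14$-Lipschitz, with $|F|\le R\le\sqrt d$ and $\norm{\nabla^2F}_\op\le d$. Then there is a regular $\frac12$-Lipschitz map $\hat F:\R^d\to\R^\ell$ such that $|\hat F|\le R+d^{-4}$ and
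\[
|\hat F-F|+\|\nabla\hat F-\nabla F\|_\op\le d^{-4}\qquad\text{on }\Gamma .
\]
The germ of $\hat F$ at any $x$ lies in a set of at most $\exp(d^5)$ germs that depends only on $x$, $d$ and $\ell$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop hard}]
Put $\alpha=10\eps/c_1$, so that $\alpha\sqrt d\ge1$. For each realisation in Lemma \ref{lem pack} we construct coefficients with
\begin{equation}\label{goal}
\norm{u^{b,\sigma}-(1+\alpha G)\gamma}_1\le c_1\alpha/4 .
\end{equation}
Distinct PDFs are then at distance at least $c_1\alpha/2=5\eps$, which is $(i)$. Property $(ii)$ will come from Lemma \ref{lem reg}.

\emph{The family $\F_1$.} Take $H=G$ and $\omega^2=1/(2C_1\alpha\sqrt d)\le1$. Then $k=\sqrt d/(2C_1\alpha)\ge c\eps_0^{-2}$ is large. On $U$, the map $F=\frac\alpha2\nabla G$ is $\frac14$-Lipschitz, with $|F|\le1/(4\omega)\le\sqrt d/4$ and $\norm{\nabla^2F}_\op\le\omega/4$. Put
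\[
b(x)=-\tfrac12x+\hat F(x),\qquad\sigma=I .
\]
Then $b\in\B$ and $J=\hat F-\frac\alpha2\nabla G$. So $|J|\le d^{-4}$ on $\Gamma$, and $|J|\le\sqrt d+|\nabla G|$ elsewhere. By \eqref{g3}, $\int|J|\,d\pi\le C/d\le C\eps_0\alpha$. Lemma \ref{lem relax} gives \eqref{goal} when $\eps_0$ is small. Since $k=c\sqrt d/\eps$ and $d/k\ge\eps\sqrt d$, we have $\log(1/\lambda)\ge c\Lambda$. This proves $(iii)$ for $\F_1$.

\emph{The family $\F_2$.} Take $H=-\Delta G/k$ and $\omega=\theta/\alpha\le\sqrt d$, where $\theta\in(0,1)$ is a small constant chosen below. We take $\eps_0$ so small that $\alpha<\theta$, and hence $\omega>1$. The constants $C$ below do not depend on $\theta$. Put
\[
s_0=\frac\alpha{2k}\nabla^2G,\qquad\text{so that}\qquad\dv s_0=-\frac\alpha2\nabla H .
\]
On $U$ we have $\norm{s_0}_\op\le C\alpha/\sqrt d$, and $s_0$ is $C\theta/\sqrt d$-Lipschitz in the operator norm. Its second derivatives along unit vectors have operator norm at most $C\theta\omega/\sqrt d$. Consider $F(x)=(s_0(x),s_0(x)x)$, with values in the product of the symmetric matrices and $\R^d$. Using $|s|\le\sqrt d\norm s_\op$ and $|x|\le3\sqrt d$, we see that on $U$ the map $F$ is $C\theta$-Lipschitz, with $|F|\le C\alpha$ and $\norm{\nabla^2F}_\op\le C\sqrt d$. So Lemma \ref{lem reg} applies if $\theta$ is small. Write $\hat F=(s,v)$ and put
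\[
\sigma=I+s,\qquad b(x)=-\tfrac12x-v(x).
\]
Then $|s|+|v|\le C\alpha$, and (C1) and (C2) hold. Since $a=I+2s+s^2$,
\[
J=(sx-v)-\dv(s-s_0)-\tfrac12\dv(s^2)-\alpha\big(s+\tfrac12s^2\big)\nabla H+\tfrac12s^2x .
\]
On $\Gamma$, the first two terms are at most $Cd^{-3}$. There we also have $\norm s_\op\le C\alpha/\sqrt d$ and $\norm{\partial_is}_\op\le C\theta/\sqrt d$, if $d$ is large. Hence
\[
|\dv(s^2)|\le2\sum_{i=1}^d\norm s_\op\norm{\partial_is}_\op\le C\alpha\theta ,
\]
and the last two terms are at most $C\alpha^2d^{-1/2}|\nabla H|+C\alpha^2$. Outside $\Gamma$ we have $|J|\le C(d+|x|+|\nabla H|)$. As $\alpha\sqrt{k/d}=\theta$, \eqref{g3} yields
\[
\int|J|\,d\pi\le C(\alpha\theta+\alpha^2+1/d).
\]
Choosing first $\theta$ and then $\eps_0$ small, we obtain \eqref{goal} from Lemma \ref{lem relax}. Finally $1/\lambda=(\theta/\alpha)^d=(c/\eps)^d$, which proves $(iii)$ for $\F_2$ after decreasing $c$.
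\end{proof}

\section{Proof of Theorem \ref{thm point}}\label{sec point}

The equation in this section reads a random sign vector, stores a code word for it, and then partly forgets the signs. To evaluate the PDF one has to recognise code words.

\begin{proof}
\emph{Step 1: The equation.} Write $x=(s,z,y)\in\R\times\R^m\times\R^{m'}$, where $m=\lfloor(d-1)/2\rfloor$ and $m'\in\{m,m+1\}$. Put
\[
\delta=m^{-8},\qquad R=m^{12},\qquad v=m^{18},\qquad A=4e\sqrt{2\pi(1+T)},
\]
and $\sigma=\mathrm{diag}(1,RI_m,I_{m'})$. Fix smooth functions $\chi,\psi:\R\to[0,1]$, where $\chi$ is supported in $[-1,1]$ and has integral one, while $\psi=0$ on $(-\infty,\frac12]$ and $\psi=1$ on $[1,\infty)$. For a table $\mathbf c=(c_\nu)$ of points of $[-A,A]^{m'}$, indexed by $\nu\in\{-1,1\}^m$, define
\[
f(z)=\sum_\nu c_\nu\prod_{i=1}^m\psi\Big(\frac{m^2\nu_iz_i}R\Big),\qquad
b^{\mathbf c}(s,z,y)=\Big(v,\ 0,\ \frac1\delta\chi\Big(\frac{s-vT/2}{v\delta}\Big)f(z)\Big).
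\]
The terms of $f$ are supported in different open orthants. The derivatives of $b^{\mathbf c}$ in $z$ and $s$ have operator norms at most $Cm^3/(\delta R)$ and $C\sqrt m/(v\delta^2)$. So $b^{\mathbf c}$ is $1$-Lipschitz and $|b^{\mathbf c}|\le d^{18}$ for large $d$.

Let $(s_t,z_t,y_t)$ be the solution, and let $\nu$ be the sign vector of $z_{T/2}$. With probability $1-o(1)$ as $d\to\infty$, we have $\sup_t|s_t-vt|\le m$ and, for all $i$,
\[
|z^i_{T/2}|\ge2R/m^2,\qquad\sup_{|t-T/2|\le2\delta}|z^i_t-z^i_{T/2}|\le R/m^2 .
\]
On this event the drift of $y$ vanishes for $|t-T/2|>2\delta$, while $f(z_t)=c_\nu$ at all other times. Its time integral is then $(1+O(m/(v\delta^2)))\,c_\nu=c_\nu+O(m^{-1/2})$.

Given the paths of $s$ and $z$, the vector $y_T$ is Gaussian, with this integral as its mean and with covariance $(1+T)I$. Let $g$ be the PDF of $N(0,(1+T)I)$, let $p$ be the PDF of $(s_T,z_T)$, and let $\mu(\cdot\,|\,z)$ be the law of $\nu$ given $z_T=z$. It follows that, uniformly in $\mathbf c$, the true PDF is within $o(1)$ in $L^1$ of
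\[
\tilde u^{\mathbf c}(s,z,y)=p(s,z)\sum_\nu\mu(\nu\,|\,z)\,g(y-c_\nu).
\]
The pairs $(z^i_{T/2},z^i_T)$ are independent and centred Gaussian, with correlation in $[0,\sqrt3/2]$. The two signs in a pair therefore agree with probability at most $\frac12+\frac1\pi\arcsin\frac{\sqrt3}2=\frac56$. Hence
\begin{equation}\label{guess}
\E\max_{\nu'}\mu(\nu'\,|\,z_T)\le(5/6)^m .
\end{equation}

\emph{Step 2: The algorithm.} Let $\hat u^{\mathbf c}$ be its output for the drift $b^{\mathbf c}$. We may assume that the expected error is at most $1$ for every $\mathbf c$, so that $\E\norm{\hat u^{\mathbf c}}_1\le2$.

Let the entries of $\mathbf c$ be independent and uniform, and independent of $(s_T,z_T,\nu)$. Let $\xi$ be independent of all this, with PDF $g$, and put $X=(s_T,z_T,c_\nu+\xi)$. Given $\mathbf c$, the point $X$ has the PDF $\tilde u^{\mathbf c}$. Its unconditional PDF $u^*$ satisfies $u^*\le(2A)^{-m'}p$.

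Form $\mathbf c'$ from $\mathbf c$ by replacing $c_\nu$ with an independent copy. Then $\mathbf c'$ is independent of $(X,\nu)$. Given $X$, $\mathbf c'$ and the seed, $\nu$ has the law $\mu(\cdot\,|\,z_T)$. The runs at the point $X$ with the tables $\mathbf c$ and $\mathbf c'$ coincide, unless the second one evaluates the drift in the orthant $\nu$. By \eqref{guess}, this has probability at most $e^{d/25}(5/6)^m=o(1)$. By independence and Markov's inequality,
\[
\PP\big(|\hat u^{\mathbf c'}(X)|>m\,u^*(X)\big)\le2/m .
\]
Thus $|\hat u^{\mathbf c}(X)|\le m\,u^*(X)$ with probability $1-o(1)$.

On the other hand, $\mu(\nu\,|\,z_T)\ge4^{-m}$ and $|\xi|^2\le2(1+T)m'$ with probability $1-o(1)$. In that case the choice of $A$ gives
\[
\tilde u^{\mathbf c}(X)\ge p(s_T,z_T)\,4^{-m}\big(2\pi(1+T)\big)^{-m'/2}e^{-m'}\ge2^{m'}u^*(X).
\]
Averaging over $\mathbf c$ and the seed, we conclude that
\[
\E\norm{\hat u^{\mathbf c}-\tilde u^{\mathbf c}}_1=\E\Big|1-\frac{\hat u^{\mathbf c}(X)}{\tilde u^{\mathbf c}(X)}\Big|\ge1-o(1).
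\]
By Step 1, some table gives error at least $1-o(1)$ for the true PDF as well.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem reg}}\label{app}

By Kirszbraun's theorem, followed by projection onto a ball, $F$ extends to a $\frac14$-Lipschitz map on $\R^d$ with $|F|\le R$. Convolve it with a product of smooth one-dimensional probability kernels, each supported in $[-d^{-13/2},d^{-13/2}]$. The resulting kernel is supported in the ball of radius $d^{-6}$, and its derivative along any unit vector has $L^1$-norm at most $Cd^7$. The convolution $F_1$ is therefore $\frac14$-Lipschitz, with $|F_1|\le R$ and $\norm{\nabla^2F_1}_\op\le Cd^7$. On $\Gamma$ we have
\[
|F_1-F|+\norm{\nabla F_1-\nabla F}_\op\le2d^{-5}.
\]

Next we construct a partition of unity with small overlap. Let $h=d^{-16}$. Consider the $d+1$ grids of cubes of side $h$ obtained by shifting the standard grid by $\frac{jh}{d+1}(1,\dots,1)$, for $j=0,\dots,d$. Each coordinate of a point $x$ is at distance less than $h/(2d+2)$ from the grid hyperplanes for at most one $j$. There are only $d$ coordinates, so in one of the grids $x$ lies at least this far inside its cube.

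For each cube $Q$, let $\chi_Q$ be a product of smooth one-dimensional cutoffs that equals one at such points, is supported in the interior of $Q$, and satisfies $|\nabla\chi_Q|\le Cd^{3/2}/h$. We take all the $\chi_Q$ to be translates of one function. Then $\sum_Q\chi_Q\ge1$. The functions $\psi_Q=\chi_Q/\sum_{Q'}\chi_{Q'}$ form a smooth partition of unity, each point lies in at most $d+1$ supports, and $\sum_Q|\nabla\psi_Q|\le Cd^{5/2}/h$.

Let $A_Q$ be the first order Taylor polynomial of $F_1$ at the centre of $Q$, with its coefficients rounded to multiples of $h^2$. On $Q$,
\[
|A_Q-F_1|\le Cd^8h^2,\qquad\norm{\nabla A_Q-\nabla F_1}_\op\le Cd^8h .
\]
Put $\hat F=\sum_Q\psi_QA_Q$. This map is regular, and $|\hat F-F_1|\le Cd^8h^2$. Since $\sum_Q\nabla\psi_Q=0$,
\[
\nabla\hat F-\nabla F_1=\sum_Q\psi_Q(\nabla A_Q-\nabla F_1)+\sum_Q(A_Q-F_1)\otimes\nabla\psi_Q .
\]
The right side has operator norm at most $Cd^{21/2}h=Cd^{-11/2}$. This gives the stated estimates for large $d$.

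The germ of $\hat F$ at $x$ is determined by at most $d+1$ of the polynomials $A_Q$. Each has at most $2d^2(d+1)$ coefficients, and each coefficient takes one of at most $Cd^{33}$ values. The number of possible germs is thus at most $\exp(Cd^4\log d)\le\exp(d^5)$. \qed

\end{document}
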